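\documentclass[11pt,twoside]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools,tikz-cd}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[a4paper,margin=3.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mol}[1]{\mathit{Mol}/{#1}}
\newcommand{\bd}[2]{\partial_{#1}^{#2}}
\newcommand{\cp}[1]{\mathbin{\#_{#1}}}
\newcommand{\pc}[1]{\langle #1\rangle}
\newcommand{\wCat}{\omega\mathbf{Cat}}
\newcommand{\nCat}{n\mathbf{Cat}}
\newcommand{\snCat}{n\mathbf{Cat}^{>}}
\newcommand{\dgm}{{\odot}\mathbf{Set}}
\newcommand{\Grev}{\Gamma_{\mathrm{rev}}}
\newcommand{\incl}{\hookrightarrow}

\newtheoremstyle{thmsty}{\topsep}{\topsep}{\itshape}{0pt}{\bfseries}{ ---}{5pt}{}
\newtheoremstyle{dfnsty}{\topsep}{\topsep}{}{0pt}{\bfseries}{}{5pt}
  {\thmnumber{#2}\thmnote{\normalfont\ \ {\sffamily(#3)}.}}
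\newtheoremstyle{rmksty}{\topsep}{\topsep}{}{0pt}{\sffamily\itshape}{ ---}{5pt}{}
\theoremstyle{thmsty}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{dfnsty}
\newtheorem{dfn}[thm]{}
\theoremstyle{rmksty}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{comm}[thm]{Comment}

\title{A short proof of the transfer theorem\\ for stricter $n$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chanavat proved that stricter $n$-categories carry a model structure which is right transferred both from strict $n$-categories and from diagrammatic $(\infty,n)$-categories. We give a short proof, for every $n\le\omega$. It rests on two facts: the cylinders on molecules assemble into an oplax transformation, and a round diagram in a nerve is an equivalence exactly when its principal cell is reversible. It needs no suspensions, subdivisions, walking equivalences or markings, and no monoidal structure on stricter $n$-categories.
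\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Throughout, $n$ is a natural number or $\omega$. In Hadzihasanovic's theory of regular directed complexes \cite{Had24}, the shapes of pasting diagrams are the \emph{molecules}. From dimension four onwards, their pastings obey laws which do not follow from the axioms of strict $\omega$-categories. A strict $n$-category in which these laws hold is called \emph{stricter}. The notion was studied by Chanavat \cite{Cha25}, who related it to the diagrammatic model of $(\infty,n)$-categories \cite{CH24c} by a nerve functor $N$, and proved the following.

\begin{thm*}
The category $\snCat$ of stricter $n$-categories has a model structure in which a strict functor $f$ is a weak equivalence (respectively, a fibration) if and only if either of the following equivalent conditions holds:
\begin{enumerate}
\item $f$ is a weak equivalence (respectively, a fibration) in the folk model structure on strict $n$-categories;
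\item $Nf$ is a weak equivalence (respectively, a fibration) in the $(\infty,n)$-model structure on diagrammatic sets.
\end{enumerate}
\end{thm*}

\noindent That is, one model structure is right transferred along both $\snCat\incl\nCat$ and $N$. We reprove this as Theorems \ref{thm:folk} and \ref{thm:transfer}.

\subsection*{One path object for both transfers}

In \cite{Cha25}, the first transfer comes from a biclosed Gray product on stricter $\omega$-categories and its comparison with the strict one. The second comes from evaluating the left adjoint $L$ of $N$ on explicit acyclic cofibrations. A small pseudo-generating set is first extracted using marked diagrammatic sets. Its image is then computed from the coherent walking equivalence of \cite{HLOR24}, a theorem on suspensions, and the behaviour of localisations under subdivision.

Our proof never examines a particular acyclic cofibration. A calculation with subsets of the cylinder on a molecule shows that the usual path object $\Grev C$ of a stricter $n$-category $C$ is again stricter, which gives the first transfer. The same calculation turns homotopic morphisms $B\to NC$ into a strict functor $LB\to\Grev C$. Since nerves are fibrant, $L$ therefore sends \emph{every} acyclic cofibration to a homotopy equivalence. A retract argument then gives the second transfer.

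No result of \cite{Cha25} is used. Besides standard category theory and the combinatorics recalled next, we quote the two model structures named in the statement and the classical $\omega$-category of cylinders (Proposition \ref{prop:cyl}, Theorems \ref{thm:CH} and \ref{thm:LMW}).

\subsection*{Background on regular directed complexes}

We follow the terminology of \cite{Had24}, and say \emph{complex} for finite regular directed complex. An element $x$ of a complex $P$ determines an atom $P_x$, its closure, with inclusion $\iota_x\colon P_x\incl P$. We use the following facts.

\smallskip\noindent\emph{Boundaries} \cite[Chapter 3]{Had24}.
A molecule $U$ has input and output boundaries $\bd k-U$ and $\bd k+U$, which are molecules; they are empty by convention for $k<0$. The $k$-dimensional elements of $\bd k-U$ are those of $U$ that are not an output face of any element of $U$, and dually for $\bd k+U$. If $\dim x>k$, then $\bd k\alpha x\coloneqq\bd k\alpha P_x$ has dimension $k$. If two closed subsets $A,B$ of a complex are molecules with $A\cap B=\bd k+A=\bd k-B$, then $A\cup B$ is the pasting $A\cp kB$. Two round molecules $U,V$ of equal dimension with matching boundaries bound an atom $U\Rightarrow V$. The boundary $\partial U$ of an atom is the complement of its greatest element.

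\smallskip\noindent\emph{The $\omega$-category of molecules} \cite[Section 5.2, Theorem 6.2.35]{Had24}.
The local embeddings $w\colon W\to P$ of molecules, up to isomorphism, form a strict $\omega$-category $\Mol P$ under boundaries and pasting. We identify an inclusion with its image. Every $w$ is a composite of atoms $\iota_x$ with $\dim x\le\dim w$. A map $p\colon P\to Q$ induces a strict functor $\Mol p$ which sends $\iota_x$ to $\iota_{p(x)}$, and is postcomposition when $p$ is a local embedding. When $U$ is the $k$-globe, $\Mol{\partial U}\incl\Mol U$ is the usual inclusion $\partial O^k\incl O^k$.

\smallskip\noindent\emph{Cylinders} \cite[Section 7.2]{Had24}, \cite[Section 1]{CH24a}.
Let $I=\{0^-<1>0^+\}$ be the arrow. The Gray product $I\otimes P$ is a complex with underlying poset $I\times P$. The functor $I\otimes-$ preserves molecules, atoms, local embeddings and cartesian maps. The two end inclusions $P\incl I\otimes P$ and the projections to $I$ and $P$ are natural cartesian maps. For a molecule $U$, the formula for the boundaries of a Gray product reads
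\begin{equation}\label{eq:gray}
\bd k\alpha(I\otimes U)=(\{0^\alpha\}\times\bd k\alpha U)\cup(I\times\bd{k-1}{-\alpha}U).
\end{equation}

\smallskip\noindent\emph{Diagrammatic sets} \cite[Section 2]{CH24a}.
These are the presheaves on the category $\odot$ of atoms and cartesian maps; they form a category $\dgm$. Complexes and cartesian maps embed in $\dgm$, where $P$ is the colimit of the $P_x$. The inclusions $\partial U\incl U$ of boundaries of atoms generate the monomorphisms. A morphism $U\to X$ is a \emph{pasting diagram}, a \emph{round diagram}, or a \emph{cell} when $U$ is a molecule, a round molecule, or an atom; its dimension is that of $U$.

\subsection*{Structure of the article}

Section \ref{sec:stricter} shows that stricter $n$-categories are closed under taking cylinders (Proposition \ref{prop:closed}). Section \ref{sec:dgm} identifies the equivalences in a nerve (Lemma \ref{lem:eqv}) and deduces that nerves are fibrant. Section \ref{sec:model} derives the two transfers.

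\subsection*{Related work}

The theorem was conjectured in \cite[Conjecture 6.3]{CH24c}, and the proof in \cite{Cha25} is the only earlier one we know. That article also establishes results on Gray products and suspensions, which we bypass and do not reprove.

Several ingredients are not new. Transferring the folk model structure through closure under cylinders is the method of \cite{AM11} and \cite[Proposition 21.3.2]{Poly}, and is also how \cite{Cha25} proceeds; what differs here is the proof of closure. Pasting decompositions of cylinders and their boundaries go back to \cite[Theorem 7.4]{Ste93} and \cite[Section 2]{Had20}. Lemma \ref{lem:fill} is the kind of observation behind \cite[Comment 8.2.2]{Had24} and the cellular extensions of \cite{Cha25}. Lemma \ref{lem:eqv} and Proposition \ref{prop:fibrant} are analogous to Loubaton's results on the Street nerve \cite{Lou21}. Lemma \ref{lem:formal} is a retract argument of a standard kind, and replaces the appeal to \cite[Proposition E.1.10]{Joy08} made in \cite{Cha25}. The main change of method is Lemma \ref{lem:homotopy}.

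\section{Stricter \texorpdfstring{$\omega$}{omega}-categories}\label{sec:stricter}

\subsection{Nerves and principal cells}

\begin{dfn}[Conventions]
A strict $\omega$-category is a single set of \emph{globular cells}, with boundary operators $\bd k\alpha$ and compositions $*_k$ written in diagrammatic order. Identities are implicit: a \emph{globular $k$-cell} is one of dimension at most $k$. For such a $c$ with $k>0$, we write $c\colon a\to b$ when $\bd{k-1}-c=a$ and $\bd{k-1}+c=b$. A strict $n$-category is one whose globular cells all have dimension at most $n$.
\end{dfn}

\begin{dfn}[Stricter $n$-category]
The \emph{nerve} of a strict $\omega$-category $C$ is the diagrammatic set $NC\colon U\mapsto\Hom(\Mol U,C)$. For a complex $P$, a morphism $P\to NC$ is thus a \emph{matching family}, that is, a compatible family of strict functors $\Mol{P_x}\to C$. Restriction gives a natural function
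\begin{equation}\label{eq:amalg}
\Hom(\Mol P,C)\longrightarrow\Hom(P,NC),
\end{equation}
which is injective because the atoms generate $\Mol P$. A preimage of a family is its \emph{amalgamation}. We call $C$ \emph{stricter} if \eqref{eq:amalg} is bijective for every complex $P$, and write $\snCat$ for the full subcategory of $\nCat$ on the stricter objects.
\end{dfn}

\begin{comm}
In \cite{Cha25} this condition is phrased for composition structures, and the resulting objects are then treated as strict $\omega$-categories, as the statement of the theorem requires. Like \cite[1.31]{Cha26}, we work inside $\wCat$ from the outset.
\end{comm}

\begin{rmk}\label{rmk:adjoint}
The subcategory $\snCat\subseteq\wCat$ is defined by orthogonality to a set of morphisms, so it is reflective and locally presentable \cite[Theorem 1.39]{AR94}. Hence $N\colon\snCat\to\dgm$ has a left adjoint $L$, which by \eqref{eq:amalg} sends a complex $P$ to the reflection of $\Mol P$. This is the adjunction $\tau_n\circ\Mol{-}\dashv N_n$ of \cite{Cha25}.
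\end{rmk}

\begin{dfn}[Principal cell]\label{dfn:principal}
Let $C$ be stricter. The \emph{principal cell} $\pc u$ of a pasting diagram $u\colon U\to NC$ is the image of $\id_U$ under its amalgamation. By naturality of \eqref{eq:amalg}, the amalgamation of any $G\colon P\to NC$ is $w\mapsto\pc{Gw}$. Consequently
\[
\pc{\bd k\alpha u}=\bd k\alpha\pc u,\qquad \pc{u\cp kv}=\pc u*_k\pc v,
\]
and $\dim\pc u\le k$ whenever $u$ factors through a complex of dimension at most $k$.
\end{dfn}

\begin{lem}\label{lem:fill}
Let $U$ be an atom of dimension $k$, and $F\colon\Mol{\partial U}\to C$ a strict functor. Let $c$ be a globular $k$-cell of $C$, of type $F(\bd{k-1}-U)\to F(\bd{k-1}+U)$ if $k>0$. Then $F$ has a unique extension to $\Mol U$ which sends $\id_U$ to $c$. In other words, $\Mol{\partial U}\incl\Mol U$ is a pushout of $\partial O^k\incl O^k$ in $\wCat$.
\end{lem}
\begin{proof}
Let $v\in\Mol U$ with $\dim v>j$. We claim that the image of $\bd j-v$ contains $\bd j-x$ for some $x\in U$ with $\dim x>j$. This is clear for an atom. Otherwise, argue by induction on a decomposition $v=v_1\cp iv_2$, in which we may assume $\dim v_1,\dim v_2>i$. If $i\ge j$, then $\bd j-v=\bd j-v_1$ and $\dim v_1>j$. If $i<j$, then $\bd j-v=\bd j-v_1\cp i\bd j-v_2$, and one of $v_1,v_2$ has dimension $>j$. The claim follows.

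A $j$-dimensional element of $\bd j-x$ is a face of some element of $U_x$, and never an output face there. So it is an input face, and does not belong to $\bd j+U$. Hence $\id_U\cp jv$ can be defined only when $\dim v\le j$, that is, when $v=\bd j+\id_U$. The same holds dually for $v\cp j\id_U$.

It follows that $\Mol{\partial U}\cup\{\id_U\}$ is closed under composition. It contains the atoms, so it is all of $\Mol U$. Sending $\id_U$ to $c$ respects boundaries by hypothesis. It respects compositions because those involving $\id_U$ are instances of the unit laws.
\end{proof}

\subsection{Cylinders}

\begin{dfn}[Reversible globular cell]
For $k>0$, the \emph{$k$-reversible} globular $k$-cells are defined by coinduction \cite{LMW10}: $c\colon a\to b$ is $k$-reversible if there are a globular $k$-cell $c^*\colon b\to a$ and $(k+1)$-reversible globular cells $c*_{k-1}c^*\to a$ and $c^**_{k-1}c\to b$. Every globular cell of dimension $<k$ is $k$-reversible.
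\end{dfn}

\begin{dfn}[Oplax transformation]
Let $F^-,F^+\colon A\to C$ be strict functors. Given a function $h\colon A\to C$, put $s_0=F^-$, $t_0=F^+$, and
\[
s_{k+1}(a)=s_k(a)*_kh(\bd k+a),\qquad t_{k+1}(a)=h(\bd k-a)*_kt_k(a).
\]
We call $h$ an \emph{(oplax) transformation} with \emph{ends} $F^-,F^+$ if these composites are defined and the following hold.
\begin{enumerate}
\item[(T1)] If $\dim a\le k$, then $h(a)$ is a globular $(k+1)$-cell $s_k(a)\to t_k(a)$.
\item[(T2)] If $a*_kb$ is defined, then
\[
h(a*_kb)=\bigl(s_k(\bd{k+1}-a)*_kh(b)\bigr)*_{k+1}\bigl(h(a)*_kt_k(\bd{k+1}+b)\bigr).
\]
\end{enumerate}
It is \emph{reversible} if $h(a)$ is $(\dim a+1)$-reversible for all $a$. Transformations can be precomposed and postcomposed with strict functors.
\end{dfn}

The next result is due to M\'etayer \cite{Met03} and, for its last sentence, to Lafont, M\'etayer and Worytkiewicz \cite{LMW10}. Accounts are given in \cite[Chapter 20]{Poly} and, for the formulas above, in \cite[Appendice B]{AM20} and \cite{ALM22}.

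\begin{prop}\label{prop:cyl}
For every strict $\omega$-category $C$, there are a strict $\omega$-category $\Gamma C$ and strict functors $\pi^-,\pi^+\colon\Gamma C\to C$ such that strict functors $H\colon A\to\Gamma C$ correspond, naturally in $A$, to transformations from $A$ to $C$, with ends $\pi^\pm H$. There is a sub-$\omega$-category $\Grev C\subseteq\Gamma C$ through which $H$ factors exactly when the transformation is reversible.
\end{prop}

\noindent Thus a globular $k$-cell of $\Gamma C$ is a transformation out of $O^k$, and $H(a)$ records the values of $F^\pm$ and $h$ on $a$ and on its boundaries.

\begin{lem}\label{lem:atoms}
A transformation $h$ out of $\Mol P$ is determined by its ends and the globular cells $h(\iota_x)$. It is reversible if each $h(\iota_x)$ is $(\dim x+1)$-reversible.
\end{lem}
\begin{proof}
Let $H\colon\Mol P\to\Gamma C$ correspond to $h$. Suppose that, in dimensions $<k$, the functor $H$ is determined by the data (respectively, lands in $\Grev C$). If $\dim x=k$, then $H(\iota_x)$ consists of $F^\pm(\iota_x)$, $h(\iota_x)$, and the values of $H$ on the boundaries of $\iota_x$. So it too is determined (respectively, lies in $\Grev C$). The same follows for all globular $k$-cells, since they are composites of atoms of dimension at most $k$.
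\end{proof}

\begin{lem}\label{lem:cylinder}
For every complex $P$, the assignment $w\mapsto I\otimes w$ is a transformation from $\Mol P$ to $\Mol{(I\otimes P)}$, whose ends are induced by the two end inclusions.
\end{lem}
\begin{proof}
By postcomposing with local embeddings, it suffices to check (T1) when $a$ is an identity map, and (T2) when $a\cp kb$ is one. We can then compute with closed subsets. For a molecule $U$, put
\[
S_k(U)=(\{0^-\}\times U)\cup(I\times\bd{k-1}+U),\qquad
T_k(U)=(\{0^+\}\times U)\cup(I\times\bd{k-1}-U).
\]
Then \eqref{eq:gray} becomes
\begin{equation}\label{eq:ST}
\bd k-(I\otimes U)=S_k(\bd k-U),\qquad\bd k+(I\otimes U)=T_k(\bd k+U).
\end{equation}
We show by induction on $k$ that, for all $U$, the composite $s_k(U)$ is defined and equal to $S_k(U)$, and that
\begin{equation}\label{eq:whisker}
\bd m\alpha S_k(U)=S_k(\bd m\alpha U)\qquad\text{for }m\ge k.
\end{equation}
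The case $k=0$ is clear. The subsets $S_k(U)$ and $I\otimes\bd k+U$ have union $S_{k+1}(U)$ and intersection $S_k(\bd k+U)$. The latter is the output $k$-boundary of the first by \eqref{eq:whisker}, and the input $k$-boundary of the second by \eqref{eq:ST}. Hence
\[
S_{k+1}(U)=S_k(U)\cp k(I\otimes\bd k+U).
\]
For $m>k$, the operator $\bd m\alpha$ distributes over $\cp k$ and fixes the second factor, which gives \eqref{eq:whisker} for $k+1$. Symmetrically, $t_k(U)=T_k(U)$, and \eqref{eq:whisker} holds for $T_k$. Now (T1) is \eqref{eq:ST}.

For (T2), consider $U\cp kV$, and put
\[
K=U\cap V=\bd k+U=\bd k-V,\qquad U'=\bd{k+1}-U,\qquad V'=\bd{k+1}+V.
\]
The subsets $S_k(U')$ and $I\otimes V$ meet in $S_k(K)$, which is $\bd k+S_k(U')$ and also $\bd k-(I\otimes V)$. This observation and its mirror image give
\begin{align*}
A&\coloneqq S_k(U')\cp k(I\otimes V)=(\{0^-\}\times U')\cup(I\times V),\\
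B&\coloneqq(I\otimes U)\cp kT_k(V')=(I\times U)\cup(\{0^+\}\times V').
\end{align*}
By \eqref{eq:ST} and \eqref{eq:whisker}, we have $\bd{k+1}+A=S_k(U')\cup T_{k+1}(V')$ and $\bd{k+1}-B=S_{k+1}(U')\cup T_k(V')$. Both are equal to
\[
(\{0^-\}\times U')\cup(I\times K)\cup(\{0^+\}\times V')=A\cap B.
\]
Therefore $I\otimes(U\cp kV)=A\cup B=A\cp{k+1}B$, which is (T2).
\end{proof}

\begin{dfn}[The transformation of a cylinder]\label{dfn:hG}
Let $C$ be stricter and $G\colon I\otimes P\to NC$. Postcomposing Lemma \ref{lem:cylinder} with the amalgamation of $G$ gives a transformation from $\Mol P$ to $C$,
\[
h_G(w)=\pc{G\circ(I\otimes w)},
\]
whose ends amalgamate the two ends of $G$. For every cartesian map $p\colon Q\to P$, we have
\begin{equation}\label{eq:natural}
h_{G\circ(I\otimes p)}=h_G\circ\Mol p.
\end{equation}
Indeed, both sides have the same ends, and both send $\iota_x$ to $\pc{G\iota_{(1,p(x))}}$, so Lemma \ref{lem:atoms} applies.
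\end{dfn}

\begin{prop}\label{prop:closed}
If $C$ is a stricter $n$-category, then so are $\Gamma C$ and $\Grev C$.
\end{prop}
\begin{proof}
A matching family $P\to N\Gamma C$ is a compatible family of transformations $h_x$ from $\Mol{P_x}$ to $C$. Their ends form two morphisms $G^\pm\colon P\to NC$. It suffices to find $G\colon I\otimes P\to NC$ with ends $G^\pm$ such that $h_G$ restricts to each $h_x$, for then $h_G$ is an amalgamation.

We use induction on the number of elements of $P$, the empty case being trivial. Let $x$ be maximal, $U=P_x$ and $k=\dim x$. The inductive hypothesis for $P\setminus\{x\}$, together with $G^\pm$, defines $G$ on all of $I\otimes P$ except the element $(1,x)$. In particular, $G$ is defined on the boundary of the atom $I\otimes U$. By Lemma \ref{lem:atoms}, $h_G$ and $h_x$ agree on $\Mol{\partial U}$. By Lemma \ref{lem:cylinder},
\[
\bd k-(I\otimes U)=\bigl(\cdots\bigl((\{0^-\}\times U)\cp0(I\otimes\bd0+U)\bigr)\cdots\bigr)\cp{k-1}(I\otimes\bd{k-1}+U).
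\]
So the restriction of $G$ to this molecule has principal cell $s_k(\id_U)$, computed for $h_x$. By (T1), this is $\bd k-h_x(\id_U)$. Likewise, the output boundary has principal cell $\bd k+h_x(\id_U)$. Lemma \ref{lem:fill} now extends $G$ over $I\otimes U$ with principal cell $h_x(\id_U)$. Then $h_G$ restricts to $h_x$ by Lemma \ref{lem:atoms}. Thus $\Gamma C$ is stricter.

Next, let $k>n$, and let $h$ be a transformation from $O^k$ to $C$. Write $a$ for the top globular cell of $O^k$ and $a^\pm=\bd{k-1}\pm a$. Since $C$ is an $n$-category, each end of $h$ takes a single value on $a,a^-,a^+$. For the same reason,
\[
h(a)=\bd k-h(a)=s_{k-1}(a)*_{k-1}h(a^+)=h(a^+),
\]
and similarly $h(a)=h(a^-)$. So $h$ factors through the collapse $O^k\to O^{k-1}$, and $\Gamma C$ is an $n$-category.

Finally, a sub-$\omega$-category of a stricter one is stricter, since an amalgamation lands in any sub-$\omega$-category containing the images of the atoms. This applies to $\Grev C$.
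\end{proof}

\section{Diagrammatic sets}\label{sec:dgm}

\subsection{Equivalences and weak composites}

\begin{dfn}[Equivalence]
Let $X$ be a diagrammatic set. A round diagram $z$ of dimension $k>0$ has a type $u\Rightarrow v$, where $u=\bd{k-1}-z$ and $v=\bd{k-1}+z$ are parallel round diagrams. Every round diagram $u$ has a \emph{unit} $\varepsilon u\colon u\Rightarrow u$, a round diagram of dimension $\dim u+1$ which factors through $u$. \emph{Equivalences} are defined by coinduction \cite{CH24b}: $z\colon u\Rightarrow v$ is an equivalence if there are a round diagram $z^*\colon v\Rightarrow u$ and equivalences
\[
z\cp{k-1}z^*\Rightarrow\varepsilon u,\qquad z^*\cp{k-1}z\Rightarrow\varepsilon v.
\]
\end{dfn}

\begin{dfn}[$(\infty,n)$-category]
We call $X$ an \emph{$(\infty,n)$-category} if every round diagram $u$ admits an equivalence $u\Rightarrow u'$ with $u'$ a cell, and every cell of dimension $>n$ is an equivalence.
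\end{dfn}

We need only the following part of the main theorem of \cite{CH24c}.

\begin{thm}\label{thm:CH}
The $(\infty,n)$-model structure on $\dgm$ has the monomorphisms as cofibrations and the $(\infty,n)$-categories as fibrant objects.
\end{thm}

\noindent In particular, its acyclic fibrations are the morphisms with the right lifting property against $\partial U\incl U$ for all atoms $U$.

\subsection{Equivalences in a nerve}

\begin{lem}\label{lem:eqv}
Let $C$ be stricter, $q\colon Z\to NC$ a morphism, and $z$ a round diagram of dimension $k>0$ in $Z$.
\begin{enumerate}
\item If $z$ is an equivalence, then $\pc{qz}$ is $k$-reversible.
\item If $\pc{qz}$ is $k$-reversible and $q$ is an acyclic fibration, then $z$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
Write $|u|=\pc{qu}$. By \ref{dfn:principal}, this operation preserves boundaries and sends pastings to composites. Moreover $|\varepsilon u|=|u|$, because $|\varepsilon u|$ has dimension at most $\dim u$ and so equals its own boundary $|u|$. Hence $|-|$ sends the data witnessing that $z$ is an equivalence to data of the type required for $|z|$ to be $k$-reversible. The first point follows by coinduction.

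Suppose now that $q$ is an acyclic fibration. Let $u,v$ be parallel round diagrams of dimension $m$ and shapes $U,V$ in $Z$. Then
\begin{equation}\tag{$\ast$}
\text{every globular $(m+1)$-cell }|u|\to|v|\text{ is }|y|\text{ for some cell }y\colon u\Rightarrow v.
\end{equation}
Indeed, Lemma \ref{lem:fill} gives a cell of shape $U\Rightarrow V$ in $NC$ with this principal cell and with boundary $(qu,qv)$, and we lift it along $q$.

Let $z\colon u\Rightarrow v$ with $|z|$ being $k$-reversible, as witnessed by $c^*$, $d$ and $d'$. By $(\ast)$, there is a cell $z^*\colon v\Rightarrow u$ with $|z^*|=c^*$. By $(\ast)$ again, there are cells
\[
y\colon z\cp{k-1}z^*\Rightarrow\varepsilon u,\qquad y'\colon z^*\cp{k-1}z\Rightarrow\varepsilon v
\]
with $|y|=d$ and $|y'|=d'$. These two globular cells are $(k+1)$-reversible, so the second point follows by coinduction.
\end{proof}

\begin{prop}\label{prop:fibrant}
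The nerve of a stricter $n$-category $C$ is an $(\infty,n)$-category.
\end{prop}
\begin{proof}
We apply Lemma \ref{lem:eqv} and $(\ast)$ with $q$ the identity of $NC$. Let $u$ be a round diagram of dimension $k$. There is a cell $u'$ parallel to $u$ with $\pc{u'}=\pc u$: take $u'=u$ if $k=0$, and use $(\ast)$ otherwise. By $(\ast)$, there is also a cell $u\Rightarrow u'$ with principal cell $\pc u$. This is $(k+1)$-reversible, so that cell is an equivalence. Finally, a cell of dimension $k>n$ has a principal cell of dimension $<k$, so it is an equivalence too.
\end{proof}

\section{Model structures}\label{sec:model}

\subsection{Transfer from strict \texorpdfstring{$n$}{n}-categories}

We quote the following from \cite[Sections 4 and 6]{LMW10}; see also \cite[Section 3]{AM11}.

\begin{thm}\label{thm:LMW}
The folk model structure on $\wCat$ is cofibrantly generated, with generating cofibrations $\partial O^k\incl O^k$, and all its objects are fibrant. The diagonal of each $C$ factors naturally as
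\[
C\longrightarrow\Grev C\xrightarrow{(\pi^-,\pi^+)}C\times C,
\]
a weak equivalence followed by a fibration. The folk model structure on $\nCat$ is right transferred along $\nCat\incl\wCat$.
\end{thm}

We also use Quillen's path object argument, in the following form \cite[2.5--2.6]{BM03}. Let $R$ be a right adjoint from a locally presentable category to a cofibrantly generated model category. Suppose that every $RX$ is fibrant, and that the diagonals $X\to X\times X$ factor functorially as a morphism which $R$ sends to a weak equivalence, followed by one which $R$ sends to a fibration. Then the right transferred model structure exists and is cofibrantly generated.

\begin{thm}\label{thm:folk}
The folk model structure on $\nCat$ right transfers to a cofibrantly generated model structure on $\snCat$, in which every object is fibrant.
\end{thm}
\begin{proof}
By Remark \ref{rmk:adjoint}, Proposition \ref{prop:closed} and Theorem \ref{thm:LMW}, the path object argument applies to $\snCat\incl\wCat$. The inclusion $\nCat\incl\wCat$ creates weak equivalences and fibrations, so the result is also transferred from $\nCat$.
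\end{proof}

\begin{lem}\label{lem:trivfib}
A morphism $f$ of $\snCat$ is an acyclic fibration if and only if $Nf$ is one. Hence the morphisms $L(\partial U\incl U)$, for $U$ an atom, generate the cofibrations of $\snCat$.
\end{lem}
\begin{proof}
By \eqref{eq:amalg}, $Nf$ is an acyclic fibration exactly when $f$ has the right lifting property against all the inclusions $\Mol{\partial U}\incl\Mol U$. These include the $\partial O^k\incl O^k$, and are pushouts of them by Lemma \ref{lem:fill}. The second assertion follows by adjunction.
\end{proof}

\begin{rmk}
It is also shown in \cite{Cha25} that $\snCat=\nCat$ for $n\le3$, so that the two folk model structures then coincide. This plays no part in the transfers, but we recall the reason. When $\dim P\le3$, the $\omega$-category $\Mol P$ is a polygraph freely generated by its atoms \cite[Corollary 8.4.12]{Had24}. So a matching family on any complex $P$ in a strict $3$-category has an amalgamation $F$ on the $3$-skeleton of $P$. The equation $F(\bd3-w)=F(\bd3+w)$ holds for atoms and is preserved by pasting, so it holds for all $w\in\Mol P$. Its common value defines an amalgamation on $P$.
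\end{rmk}

\subsection{Transfer from diagrammatic sets}

From now on, $\dgm$ carries the $(\infty,n)$-model structure and $\snCat$ that of Theorem \ref{thm:folk}.

\begin{dfn}[Cylinder on a diagrammatic set]
Extend $I\otimes-$ from atoms to $\dgm$ by colimits, together with its end inclusions and projections. For every $B$, the ends form a monomorphism $B\amalg B\to I\otimes B$. Indeed, its composite with the projections $I\otimes B\to I\times B$ is the inclusion of $\{0^-,0^+\}\times B$.
\end{dfn}

\begin{lem}\label{lem:homotopy}
Let $j\colon A\to B$ be an acyclic cofibration in $\dgm$, and $C$ a stricter $n$-category. If $f^-,f^+\colon LB\to C$ agree after composition with $Lj$, then there is a strict functor $H\colon LB\to\Grev C$ with $\pi^\pm H=f^\pm$.
\end{lem}
\begin{proof}
Let $g^\pm\colon B\to NC$ be the transposes of $f^\pm$. Factor the diagonal of $NC$ as a weak equivalence $e\colon NC\to Z$ followed by a fibration $(p^-,p^+)\colon Z\to NC\times NC$. Since $NC$ is fibrant by Proposition \ref{prop:fibrant}, $p^-$ is an acyclic fibration. We solve two lifting problems in turn:
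\[
\begin{tikzcd}[column sep=large]
A\arrow[r,"eg^-j"]\arrow[d,"j"'] & Z\arrow[d,"{(p^-,p^+)}"]\\
B\arrow[r,"{(g^-,g^+)}"']\arrow[ur,dashed,"m"] & NC\times NC
\end{tikzcd}
\qquad
\begin{tikzcd}[column sep=large]
B\amalg B\arrow[r,"{(eg^-,m)}"]\arrow[d,hook] & Z\arrow[d,"p^-"]\\
I\otimes B\arrow[r,"g^-\circ\,\mathrm{pr}"']\arrow[ur,dashed,"K"] & NC.
\end{tikzcd}
\]
The morphism $G=p^+K\colon I\otimes B\to NC$ has ends $g^-$ and $g^+$. By \eqref{eq:natural}, sending a cell $b\colon U\to B$ to the transformation $h_{G\circ(I\otimes b)}$ defines a morphism $B\to N\Gamma C$, whose composites with $N\pi^\pm$ are $g^\pm$.

We show that it lands in $N\Grev C$. Let $b\colon U\to B$ be a cell of dimension $k$, and consider the cell $z=K\circ(I\otimes b)$ of $Z$, of dimension $k+1$. Its image $p^-z$ factors through $U$, so $\pc{p^-z}$ has dimension at most $k$ and is $(k+1)$-reversible. By the second point of Lemma \ref{lem:eqv} applied to $p^-$, the cell $z$ is an equivalence. By the first point applied to $p^+$, the globular cell $\pc{p^+z}=\pc{G\circ(I\otimes b)}$ is $(k+1)$-reversible. This holds for every cell of $B$, in particular for each $b\iota_x$. So $h_{G\circ(I\otimes b)}$ is reversible by Lemma \ref{lem:atoms}.

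By Proposition \ref{prop:closed}, $\Grev C$ belongs to $\snCat$, so we may take $H$ to be the transpose of $B\to N\Grev C$.
\end{proof}

\begin{prop}\label{prop:quillen}
The adjunction $L\dashv N$ is a Quillen adjunction.
\end{prop}
\begin{proof}
By Lemma \ref{lem:trivfib}, $L$ preserves cofibrations. Let $j\colon A\to B$ be an acyclic cofibration. Since $NLA$ is fibrant, the unit $A\to NLA$ extends along $j$. Transposing, we get $r\colon LB\to LA$ with $r\circ Lj=\id$. Lemma \ref{lem:homotopy} gives $H\colon LB\to\Grev(LB)$ with $\pi^-H=\id$ and $\pi^+H=Lj\circ r$. Both $\pi^-$ and $\pi^+$ are weak equivalences. By two-out-of-three, so is $H$, and hence so is $Lj\circ r$. Finally, $Lj$ is a retract of $Lj\circ r$, so it is a weak equivalence.
\end{proof}

\begin{lem}\label{lem:formal}
Let $R$ be a right Quillen functor which reflects acyclic fibrations, and whose domain has only fibrant objects. Then $R$ preserves and reflects both weak equivalences and fibrations.
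\end{lem}
\begin{proof}
By Ken Brown's lemma, $R$ preserves weak equivalences. Factor a morphism $f\colon C\to D$ as an acyclic cofibration $i\colon C\to E$ followed by a fibration $p\colon E\to D$.

If $Rf$ is a weak equivalence, then $Rp$ is an acyclic fibration. So $p$ is one, and $f$ is a weak equivalence.

Suppose that $Rf$ is a fibration. Factor $(\id,i)\colon C\to C\times_DE$ as a weak equivalence $e\colon C\to W$ followed by a fibration $(q_1,q_2)\colon W\to C\times_DE$. Since $q_2e=i$, the morphism $q_2$ is a weak equivalence, and so is $Rq_2$. Moreover $Rq_2$ is a fibration, being the composite of $R(q_1,q_2)$ with a pullback of $Rf$. Hence $q_2$ is an acyclic fibration. Lifting $i$ against it gives $s\colon E\to W$ with $si=e$ and $q_2s=\id$. Then $(q_1s)i=\id$ and $f(q_1s)=pq_2s=p$. So $f$ is a retract of $p$, and is a fibration.
\end{proof}

\begin{thm}\label{thm:transfer}
The model structure of Theorem \ref{thm:folk} is right transferred from the $(\infty,n)$-model structure along $N\colon\snCat\to\dgm$.
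\end{thm}
\begin{proof}
By Theorem \ref{thm:folk}, Lemma \ref{lem:trivfib} and Proposition \ref{prop:quillen}, the functor $N$ satisfies the hypotheses of Lemma \ref{lem:formal}.
\end{proof}

\begin{rmk}
Only two properties of the model structure on $\dgm$ were used: its cofibrations are the monomorphisms, and nerves of stricter $n$-categories are fibrant. Theorem \ref{thm:transfer} therefore holds for every model structure with these properties.
\end{rmk}

\end{document}
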